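\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\id}{\mathrm{id}}

\title{\textsc{Galois reconstruction of finite quantum groups\\ by means of idempotents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bichon attached a universal Hopf algebra $A_{aut}(F)$ to each functor $F$ with values in finite-dimensional measured algebras. He showed that, over a large enough field, a finite-dimensional Hopf algebra is recovered in this way from the forgetful functor on its measured comodule algebras. We give short, self-contained proofs of both theorems, using neither Tannaka duality nor Hopf modules. The reconstruction comes down to the fact that a matrix algebra is spanned by its idempotents, and it holds over every field. The same arguments prove the $C^*$-algebra versions.
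\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 16T05, 16T20, 46L67.}
\footnotetext{Keywords: Hopf algebras, comodule algebras, Frobenius algebras, reconstruction.}}

\section{Introduction}

Two elementary facts underlie Grothendieck's approach to Galois theory \cite{G}.

\smallskip

{\bf (1)} Among the groups acting naturally on a functor $F$ with values in finite sets there is a universal one, the group $Aut(F)$.

\smallskip

{\bf (2)} If $G$ is a finite group and $F$ is the forgetful functor on finite $G$-sets, the universal group is $G$ itself.

\medskip

Bichon \cite{B1} proved the quantum versions. Groups become Hopf algebras, and finite sets become finite-dimensional algebras with a Frobenius form, called a measure. The analogue of {\bf (1)} is \cite[Theorem 3.1]{B1}. The analogue of {\bf (2)} is \cite[Theorem 3.5]{B1}, which recovers a Hopf algebra of dimension $n$ provided that the base field has at least $n$ non-zero elements. Our purpose is to give simpler proofs of these theorems, and to remove the hypothesis on the field.

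\medskip

In \cite{B1} the universal Hopf algebra is obtained by building an autonomous monoidal category and applying Tannaka duality \cite{U,JS}. The reconstruction then uses a pentagonal operator, bijectivity of the antipode, the fundamental theorem of Hopf modules and a dimension count. It also needs linear forms to be combinations of measures, which is where the size of the field enters. We know of no other proof. Here the Hopf algebra is given by a presentation, and the inverse of the comparison morphism is given by a formula. None of the tools just listed is needed.

Several of our ingredients are borrowed. Presentations of universal coacting objects go back to Manin \cite{M} and, for finite quantum spaces, to Wang \cite{Wa}; see \cite{F} for families of linear maps and \cite{GV} for Frobenius algebras. The formula for the antipode is that of Dubois-Violette and Launer \cite{DL}. Viewing a coaction as an equivariant embedding is the usual device for reconstructing a coalgebra from its comodules (\cite{JS}, \cite[Theorem 2.19]{B2}). The closest relative of our argument is a theorem of Meyer, Roy and Woronowicz \cite[Theorem 6.1]{MRW} on functors between the categories of all $C^*$-coactions of two locally compact quantum groups. We share its plan, which is to treat trivial coactions first and then reduce to the regular one. Our point is that idempotent matrices carry out this plan in a few lines, over any field, without leaving the finite-dimensional measured algebras.

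\medskip

Section 2 contains the notation and two lemmas. One of them is the classical existence of the Haar measure \cite{LS}, quoted in \cite{B1}; we prove it so that Hopf modules are not used indirectly. Section 3 proves the two theorems. Section 4 proves their $C^*$-algebra form \cite[Theorem 4.4]{B1}, without Tannaka--Krein duality.

\section{Preliminaries}

The base field $k$ is arbitrary. Algebras and their morphisms are unital, and comodules are right comodules. For a Hopf algebra we use the symbols $\Delta,\varepsilon,S$ and Sweedler's notation $\Delta(a)=\sum a_1\otimes a_2$.

\begin{defi}[\cite{B1}]
A \emph{measure} on a finite-dimensional algebra $Z$ is a linear form $\phi$ such that $(x,y)\mapsto\phi(xy)$ is non-degenerate. The pairs $(Z,\phi)$, with all algebra maps as arrows, form the category $\mathcal Malg_f$. For a Hopf algebra $A$, the finite-dimensional $A$-comodule algebras equipped with a colinear measure, with all colinear algebra maps as arrows, form the category $\mathcal Mcoalg_f(A)$.
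\end{defi}

Note that arrows need not preserve the measures.

Let $(Z,\phi)$ be a measured algebra with basis $(e_i)$, and let $g$ be the invertible matrix $(\phi(e_ie_j))$. We identify the multiplication $m$, the unit $\eta$ and the form $\phi$ with their scalar matrices. If $R$ is an algebra, the \emph{matrix} $u$ of a linear map $\beta:Z\to Z\otimes R$ is defined by $\beta(e_j)=\sum_i e_i\otimes u_{ij}$. We say that $\beta$ \emph{preserves} $\phi$ if $(\phi\otimes\id)\beta=\phi(\cdot)1$. Thus $\beta$ is an algebra map preserving $\phi$ if and only if
\begin{equation}\label{rel}
um=m(u\boxtimes u),\qquad u\eta=\eta,\qquad \phi u=\phi, \tag{$\star$}
\end{equation}
where $(u\boxtimes u)_{ip,jq}=u_{ij}u_{pq}$.

\begin{lemm}\label{inverse}
Let $u$ be an invertible matrix over $R$ satisfying \eqref{rel}, and let $v=u^{-1}$. Then $v=g^{-1}u^tg$. As a matrix over $R^{op}$, $v$ is invertible and satisfies \eqref{rel}.
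\end{lemm}

\begin{proof}
We have $\phi m(u\boxtimes u)=\phi um=\phi m$. This says that $u^tgu=g$, whence the formula for $v$. Products with scalar matrices are the same over $R$ and $R^{op}$, and transposition is an anti-isomorphism $M_n(R)\to M_n(R^{op})$. So $u^t$, and therefore $v$, is invertible over $R^{op}$.

Let $w$ be $v\boxtimes v$ formed over $R^{op}$, that is, $w_{ip,jq}=v_{pq}v_{ij}$ in $R$. Over $R$ we have $(u\boxtimes u)w=1$. Hence $umw=m$, or $vm=mw$. The relations $v\eta=\eta$ and $\phi v=\phi$ are clear.
\end{proof}

The next lemma is due to Larson and Sweedler \cite{LS}. Dual basis formulas of the kind used in the proof appear in \cite{K,VD}.

\begin{lemm}\label{haar}
A finite-dimensional Hopf algebra $A$ has a measure $J$ with $(J\otimes\id)\Delta=J(\cdot)1$.
\end{lemm}

\begin{proof}
Take dual bases $(e_i)$, $(e^i)$ and let $c$ be the matrix of $\Delta$. Then $\Delta(c_{ij})=\sum_p c_{ip}\otimes c_{pj}$, and $(S(c_{ij}))$ is the inverse of $c$. Put $J_i(x)=\sum_j e^j(S^2(c_{ij})x)$. The identity $S^2(a)\otimes1=\sum(1\otimes S(a_2))\Delta(S^2(a_1))$ gives
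\[
(J_i\otimes\id)\Delta(x)=\sum_{j,p,l}S(c_{pj})c_{jl}\,e^l(S^2(c_{ip})x)=J_i(x)1 .
\]
Moreover $\sum_iJ_i(S(c_{li})x)=e^l(x)$, so some $J=J_i$ is non-zero.

Let $a$ belong to the right ideal $N=\{a: J(aA)=0\}$. For every $b\in A$,
\[
\sum J(a_1b)a_2=\sum J(a_1b_1)a_2b_2S(b_3)=\sum J(ab_1)S(b_2)=0 .
\]
Thus $\Delta(a)\in N\otimes A$, and so $J(x)a=\sum J(a_1S(a_2)x)a_3=0$ for every $x$. Hence $a=0$.
\end{proof}

\begin{ex}\label{objects}
For $A$ finite-dimensional, the following are objects of $\mathcal Mcoalg_f(A)$:
\begin{itemize}
\item $k$ and $k^2$, with the trivial coaction and the sum of the coordinates as measure;
\item $A$, with coaction $\Delta$ and measure $J$;
\item $M_n(k)\otimes A$, with coaction $\id\otimes\Delta$ and measure $\mathrm{Tr}\otimes J$.
\end{itemize}
For the last one, recall that the form $\mathrm{Tr}(xy)$ is non-degenerate in every characteristic.
\end{ex}

\section{Reconstruction results}

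Let $F:\mathcal C\to\mathcal Malg_f$ be a functor and $R$ an algebra. An \emph{$R$-family} on $F$ is a collection of algebra maps $\beta_X:F(X)\to F(X)\otimes R$ that is natural in $X$:
\[
\beta_YF(h)=(F(h)\otimes\id)\beta_X\qquad\text{for every arrow } h:X\to Y .
\]
It is \emph{admissible} if each $\beta_X$ preserves the measure and has an invertible matrix. For a Hopf algebra $B$, a factorization of $F$ through $\mathcal Mcoalg_f(B)$ is the same thing as a $B$-family of measure-preserving coactions. Such a family is admissible, since the matrix $(b_{ij})$ of a coaction has inverse $(S(b_{ij}))$.

\begin{theo}\label{existence}
Let $\mathcal C$ be a small category and $F:\mathcal C\to\mathcal Malg_f$ a functor. There are a Hopf algebra $A_{aut}(F)$ and a factorization $\alpha$ of $F$ through $\mathcal Mcoalg_f(A_{aut}(F))$ with the following property. For any Hopf algebra $B$ and any factorization $\beta$ of $F$ through $\mathcal Mcoalg_f(B)$, exactly one Hopf algebra map $\pi:A_{aut}(F)\to B$ satisfies $\beta=(\id\otimes\pi)\alpha$.
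\end{theo}

\begin{proof}
Choose a basis of each $F(X)$. Let $H$ be the algebra generated by the entries of square matrices $u^X,v^X$ of size $\dim F(X)$, subject to \eqref{rel} for each $u^X$ and to
\[
u^Xv^X=v^Xu^X=1,\qquad u^YF(h)=F(h)u^X\quad(h:X\to Y).
\]
The $u^X$ are the matrices of an admissible $H$-family $\alpha$. By construction, every admissible $R$-family equals $(\id\otimes\pi)\alpha$ for a unique algebra map $\pi:H\to R$. By Lemma \ref{inverse}, the $u^X_{ij}$ alone generate $H$.

We apply this property to three admissible families. The first is the $H\otimes H$-family $(\alpha_X\otimes\id)\alpha_X$, whose matrix is the product of the invertible matrices $(u^X_{ij}\otimes1)$ and $(1\otimes u^X_{ij})$. The second is the $k$-family of identity maps. The third is the $H^{op}$-family with matrices $v^X$, given by Lemma \ref{inverse} and the relation $v^YF(h)=F(h)v^X$. We get algebra maps $\Delta$, $\varepsilon$, $S$ from $H$ to $H\otimes H$, $k$, $H^{op}$, with
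\[
\Delta(u^X_{ij})=\sum_p u^X_{ip}\otimes u^X_{pj},\qquad
\varepsilon(u^X_{ij})=\delta_{ij},\qquad S(u^X_{ij})=v^X_{ij}.
\]
The Hopf algebra axioms hold on the generators $u^X_{ij}$, hence on $H$, and each $\alpha_X$ is a coaction. Put $A_{aut}(F)=H$.

A factorization $\beta$ through $\mathcal Mcoalg_f(B)$ is admissible, so it comes from a unique algebra map $\pi:H\to B$. Since $\pi(u^X)$ is the matrix of a coaction, $\pi$ respects $\Delta$ and $\varepsilon$ on generators. It is therefore a Hopf algebra map.
\end{proof}

Now let $A$ be a finite-dimensional Hopf algebra, let $\omega:\mathcal Mcoalg_f(A)\to\mathcal Malg_f$ be the forgetful functor, and write $\rho_Z$ for the coaction on an object $Z$. The following proposition is the key step. Its family is not assumed to consist of coactions, or to preserve the measures.

\begin{prop}\label{key}
Let $R$ be an algebra and $\beta$ an $R$-family on $\omega$. Let $f$ be the algebra map $(\varepsilon\otimes\id)\beta_A:A\to R$. Then $\beta_Z=(\id\otimes f)\rho_Z$ for every object $Z$.
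\end{prop}

\begin{proof}
Let $L:Z\to M_n(k)$ be the regular representation, and let $W=M_n(k)\otimes A$ be as in Example \ref{objects}.

Since $\beta_k(1)=1\otimes1$, naturality for the two projections $k^2\to k$ gives $\beta_{k^2}(x)=x\otimes1$. An idempotent $P\in M_n(k)$ defines an arrow
\[
k^2\longrightarrow W,\qquad(\lambda,\mu)\longmapsto(\lambda P+\mu(1-P))\otimes1,
\]
so $\beta_W(P\otimes1)=P\otimes1\otimes1$. The arrow $A\to W$, $a\mapsto1\otimes a$, gives $\beta_W(1\otimes a)=1\otimes\beta_A(a)$. The idempotents $E_{ii}$ and $E_{ii}+E_{ij}$ ($i\ne j$) span $M_n(k)$, and $\beta_W$ is multiplicative. Hence $\beta_W=\id\otimes\beta_A$.

The algebra map $\theta=(L\otimes\id)\rho_Z:Z\to W$ is colinear by coassociativity. Therefore
\[
(\theta\otimes\id)\beta_Z=\beta_W\theta=(L\otimes\beta_A)\rho_Z .
\]
Applying $\id\otimes\varepsilon\otimes\id$ gives $(L\otimes\id)\beta_Z=(L\otimes f)\rho_Z$, and $L$ is injective.
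\end{proof}

To form $A_{aut}(\omega)$, one replaces $\mathcal Mcoalg_f(A)$ by a small full subcategory meeting every isomorphism class. Any choice will do, since a family on such a subcategory extends uniquely to the whole category.

\begin{theo}\label{main}
For every finite-dimensional Hopf algebra $A$ over any field, $A_{aut}(\omega)\cong A$ as Hopf algebras.
\end{theo}

\begin{proof}
Theorem \ref{existence} gives a Hopf algebra map $\pi:A_{aut}(\omega)\to A$ with $\rho=(\id\otimes\pi)\alpha$. By Proposition \ref{key}, the algebra map $f=(\varepsilon\otimes\id)\alpha_A$ satisfies $\alpha=(\id\otimes f)\rho$. Then $\pi f=(\varepsilon\otimes\id)\Delta=\id$. Also $(\id\otimes f\pi)\alpha=\alpha$, so $f\pi$ fixes the generators $u^Z_{ij}$, and $f\pi=\id$.
\end{proof}

\begin{rema}
It is observed in \cite[Remark 3.6]{B1} that the original proof works whenever measures and characters span $A^*$, and it is left open whether they always do. They do not. Take $k=\mathbb F_2$ and $A=k^{C_2}\otimes k[C_2]$. As an algebra, $A=D\times D$ with $D=k[t]/(t^2)$. A measure cannot vanish on a non-zero ideal, so it equals $1$ at both $(t,0)$ and $(0,t)$. Thus all measures vanish at the nilpotent element $(t,t)$, and so do all characters. Theorem \ref{main} covers this example.
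\end{rema}

\section{The $C^*$-algebra case}

In this section $k=\mathbb C$, and tensor products of $C^*$-algebras are minimal. A \emph{compact quantum group} is a unital $C^*$-algebra $B$ with a coassociative $*$-homomorphism $\Delta:B\to B\otimes B$ such that $\Delta(B)(1\otimes B)$ and $\Delta(B)(B\otimes1)$ have dense span. Morphisms are $*$-homomorphisms commuting with $\Delta$. We use two standard facts, as does \cite{B1}.
\begin{itemize}
\item The entries of the unitary matrices $u$ over $B$ with $\Delta(u_{ij})=\sum_pu_{ip}\otimes u_{pj}$ span a dense Hopf $*$-algebra $B^o$ \cite{Wo}.
\item If $B$ is finite-dimensional, it has a faithful state $J$ with $(J\otimes\id)\Delta=J(\cdot)1$ \cite{VD}.
\end{itemize}

\begin{defi}[\cite{B1}]
The objects of $\mathcal MC^*_f$ are the finite-dimensional $C^*$-algebras $Z$ equipped with a faithful positive form $\phi$, and its arrows are all $*$-homomorphisms. An object of $\mathcal MC^*_f(B)$ carries in addition a coaction $Z\to Z\otimes B^o$ that is a $*$-homomorphism and preserves $\phi$. The arrows of $\mathcal MC^*_f(B)$ are the colinear $*$-homomorphisms.
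\end{defi}

From now on bases are orthonormal: $\phi(e_i^*e_j)=\delta_{ij}$. Then $e_j=\sum_ig_{ji}e_i^*$. In particular $g$ is invertible, so $\phi$ is a measure.

\begin{lemm}\label{unitary}
Let $R$ be a $*$-algebra, and let $\beta:Z\to Z\otimes R$ have an invertible matrix $u$ satisfying \eqref{rel}. Then $\beta$ is a $*$-homomorphism if and only if $u$ is unitary.
\end{lemm}

\begin{proof}
The matrix of $\beta$ in the basis $(e_i^*)$ is $g^tu(g^t)^{-1}$, and $\beta$ respects the involutions exactly when this matrix is $(u_{ij}^*)$. After transposition the condition reads $g^{-1}u^tg=u^*$. By Lemma \ref{inverse}, this is $u^{-1}=u^*$.
\end{proof}

\begin{theo}
i) Let $\mathcal C$ be a small category and $F:\mathcal C\to\mathcal MC^*_f$ a functor. There are a compact quantum group $Q(F)$ and a factorization $\alpha$ of $F$ through $\mathcal MC^*_f(Q(F))$ with the following property. For any compact quantum group $B$, every factorization of $F$ through $\mathcal MC^*_f(B)$ equals $(\id\otimes\pi)\alpha$ for a unique morphism $\pi:Q(F)\to B$.

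ii) If $A$ is a finite-dimensional compact quantum group and $\omega$ is the forgetful functor on $\mathcal MC^*_f(A)$, then $Q(\omega)\cong A$.
\end{theo}

\begin{proof}
i) Let $Q=Q(F)$ be the universal unital $C^*$-algebra generated by the entries of unitary matrices $u^X$, subject to \eqref{rel} and $u^YF(h)=F(h)u^X$. It exists because entries of unitaries have norm at most $1$, and it is non-zero because identity matrices satisfy the relations. A product of unitaries is unitary, so we obtain a coassociative $*$-homomorphism $\Delta$ as in Theorem \ref{existence}.

Let $H$ be the Hopf algebra of that theorem. The canonical algebra map $H\to Q$ commutes with $\Delta$, and it has dense image since it sends $v^X$ to $(u^X)^*$. For $x\in H$ we have
\[
x\otimes1=\sum\Delta(x_1)(1\otimes S(x_2)),\qquad
1\otimes x=\sum(S(x_1)\otimes1)\Delta(x_2).
\]
So $\Delta(Q)(1\otimes Q)$ and $(Q\otimes1)\Delta(Q)$ have dense span, and by taking adjoints so does $\Delta(Q)(Q\otimes1)$. Thus $Q$ is a compact quantum group. The $u^X_{ij}$ lie in $Q^o$ and define coactions $\alpha_X$, which are $*$-homomorphisms by Lemma \ref{unitary}.

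By the same lemma, the matrices of a factorization through $\mathcal MC^*_f(B)$ are unitary. They satisfy the defining relations, so they are the images of the $u^X$ under a unique $*$-homomorphism $\pi:Q\to B$. It commutes with $\Delta$ on generators, hence everywhere.

ii) With $J$ the faithful invariant state, the objects of Example \ref{objects} belong to $\mathcal MC^*_f(A)$. In the proof of Proposition \ref{key}, take for $L$ a faithful $*$-representation, and let $P$ range over the orthogonal projections, which span $M_n(\mathbb C)$. All the arrows used are then $*$-homomorphisms. Hence the $*$-homomorphism $f=(\varepsilon\otimes\id)\alpha_A:A\to Q(\omega)$ satisfies $\alpha=(\id\otimes f)\rho$. Let $\pi:Q(\omega)\to A$ be the morphism given by i). As in Theorem \ref{main}, $\pi f=\id$ and $f\pi$ fixes the generators, so $\pi$ is an isomorphism.
\end{proof}

\end{document}
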